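# Periodic points of all periods and the Julia set in the integrable limit of a rational map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the integrable limit of every periodic point of the deformed Möbius map studied by Saito, Saitoh, Harada, Yumibayashi and Wakimoto. For each $n\ge2$, the multiplicity of the curve of period $n$ points at the indeterminate point (IDP) equals the number of binary sequences of period $n$. Exactly half of this multiplicity comes from the integrable limit. For small positive parameter the distribution of periodic points concentrates at the IDP, but the Julia set converges to a half-line.

*Keywords:* Julia set, integrable limit, indeterminate point, symbolic dynamics

## I. Introduction

When a chaotic rational map is deformed into an integrable one, its infinitely many isolated periodic points have to go somewhere. So does its Julia set, by which we mean, as in [1], the closure of the repelling periodic points. Perturbation theory of the Poincaré–Birkhoff type describes the orbits that stay near regular invariant curves. It does not apply where the map is indeterminate.

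Saito and Saitoh found that the periodic points of integrable maps with enough invariants fill *invariant varieties of periodic points* (IVPPs) [2]. They also observed that some periodic points of a deformed map approach IDPs instead of IVPPs [3]. Saito et al. [1] examined this for the map

$$F_a(x,y)=(X,Y)=\left(x\frac{1-y}{1-x-a},\ y\frac{1-x}{1-y}\right),\tag{1}$$

which is integrable at $a=0$. For the periods $2,3,4$ they computed the algebraic curves traced by the periodic points, and found the multiplicities $2,6,12$ at the IDP $E=(1,1)$. They predicted similar behavior for all periods, and inferred that a large part of the Julia set degenerates to $E$. On the evidence of the same periods, [4] states that the whole Julia set does so.

Recently Iizawa et al. [5] treated all periods for a map of one variable, which has no IVPPs. The general degeneration theorems [6–8] concern one variable or holomorphic endomorphisms, whereas (1) has IDPs for every $a$.

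In this note we solve the problem for (1) in all periods.

* For $0<a<1$ all periodic points are real, and we count and classify them (Theorem 1).
* Every repelling cycle tends to $E$. Of the exponentially many saddle cycles of period $n\ge3$, only $\varphi(n)/2$ tend to the IVPP of period $n$, where $\varphi$ is Euler's function. The others break into pieces of IVPPs of smaller periods. All limits are found explicitly (Theorem 2).
* The multiplicities continue as $2,6,12,30,54,126,\dots$. Half of each comes from $a=0$ and half from $a=1$ (Theorem 3).
* The Julia set converges to a half-line, and we find the exact exponential order of the fraction that stays away from $E$ (Theorem 4).

The closest model for our count is the work of Bedford and Diller [9], who coded a different, birational, family by the golden mean shift. We also use the ideas of rescaling limits [10] and of invariant cones with an infinitesimal Lyapunov function [11, 12].

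## II. Paths of periodic points of arbitrary period

Put $b=1-a$ and $r=xy$. In the variables $(x,r)$ the map is

$$X=\frac{x-r}{b-x},\qquad R=r\,\kappa(x),\qquad \kappa(x)=\frac{1-x}{b-x}.\tag{2}$$

A *cycle* is a periodic orbit $(x_k,r_k)$ of (2) in $\mathbb C^2\setminus\{x=b\}$, and *period* means least period. This convention lets an orbit pass through the confined singularity $\{y=1\}\to(0,\infty)\to\{y=-1\}$ of (1), where (2) is regular. We shall see that, for each period, this happens for at most finitely many $a$. We assume $0<a<1$ unless stated otherwise.

### A. Integrable limit

Let $H$ be the real half-plane $\{(x,r):r<0\}$. On $H$ write

$$r=-\tan^2\pi\omega,\qquad x=-\tan\pi\omega\,\cot\pi\theta,\qquad y=\tan\pi\omega\,\tan\pi\theta,\qquad 0<\omega<\tfrac12 .\tag{3}$$

For $x\notin[b,1]$, the addition formula for the tangent turns (2) into

$$\tan\pi\omega'=\sqrt{\kappa(x)}\,\tan\pi\omega,\qquad \cot\pi\theta'=\sqrt{\kappa(x)}\,\cot\pi(\theta+\omega).\tag{4}$$

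At $a=0$ we have $\kappa=1$, and the map is the rotation $\theta\mapsto\theta+\omega$. The IVPP of period $n$ thus consists of the hyperbolas $\omega=m/n$ with $\gcd(m,n)=1$ and $0<m<n/2$ (compare [4]). Integer values of $\theta$ correspond to the point $(x,y)=(\infty,0)$.

### B. Fixed points and reality of cycles

The line $r=0$ is invariant, and the map on it is $x\mapsto x/(b-x)$. Its only cycles are $x=0$ and $x=-a$. They give the fixed points $(0,0)$ and $(-a,0)$ of (1), with multipliers $1/b,\,1$ and $b,\,1+a$. Neither is repelling. On the axis $x=0$ the map (1) is $y\mapsto y/(1-y)$, which has no further periodic point.

On every other cycle, $r_k\ne0$ and $x_k\neq1$ for all $k$. To locate these cycles we use

$$\Phi(x,y)=|\arg x|+|\arg y|,\qquad \arg\in[-\pi,\pi].$$

Let $\operatorname{Im}x>0$ and $y\ne0,1$, and put

$$\alpha=\arg x,\quad \gamma=-\arg(1-x),\quad \gamma'=-\arg(b-x),\quad \beta=|\arg y|,\quad \delta=|\arg(1-y)| .$$

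These are angles of the triangles $(0,1,x)$, $(0,b,x)$ and $(0,1,y)$. Hence

$$0<\gamma<\gamma'<\pi-\alpha,\qquad 0\le\delta\le\pi-\beta .$$

If $\operatorname{Im}y\ge0$, the arguments of $X$ and $Y$ are $\alpha+\gamma'-\delta$ and $\beta+\delta-\gamma$. Both lie in $[-\pi,\pi]$, so $\Phi(X,Y)\ge\Phi(x,y)+\gamma'-\gamma$.

If $\operatorname{Im}y<0$, the arguments of $X$ and $\bar Y$ are congruent to $\alpha+\gamma'+\delta$ and $\beta+\gamma+\delta$. Both lie in $(0,2\pi)$, where $|\arg e^{i\psi}|=\min(\psi,2\pi-\psi)$. So $\Phi(X,Y)-\Phi(x,y)$ is the least of the four positive numbers

$$\gamma+\gamma'+2\delta,\quad 2(\pi-\alpha)-\gamma'+\gamma,\quad 2(\pi-\beta)+\gamma'-\gamma,\quad 2(\pi-\alpha)-\gamma-\gamma'+2(\pi-\beta-\delta).$$

By complex conjugation and continuity we obtain, for $x\ne0,b,1$ and $y\neq0,1$,

$$\Phi(X,Y)\ge\Phi(x,y),\quad\text{with strict inequality if }x\notin\mathbb R.\tag{5}$$

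This remains true through the confined singularity if we set $\Phi=\pi$ at $x=0$. Indeed, the preceding point has $y=1$ and $\Phi=|\arg x|$, and the following point has $y=-1$ and $\Phi\ge\pi$.

Therefore $\Phi$ is constant on a cycle, and all $x_k$ are real. So are the $r_k=x_k-x_{k+1}(b-x_k)$. The value $\Phi=2\pi$ is impossible, because $\kappa>1$ for $x<0$ and $|r|$ would increase at every step. Thus the cycle lies either in the quadrant $Q=\{x>0,\ y>0\}$, where $\Phi=0$, or in $H$, where $\Phi=\pi$.

Since $r$ keeps its sign, the cycle avoids $b\le x\le1$. We define its *itinerary* $w=(w_k)$ by

$$w_k=0\ \text{ if }x_k<b,\qquad w_k=1\ \text{ if }x_k>1 .$$

The quantity $|r|$ increases at a symbol $0$ and decreases at a symbol $1$, so both symbols occur.

### C. Repelling points

Put $u=1-x$. The preimages of $(X,Y)$, with $R=XY$, are given by

$$q(u):=(u-a)(Xu+R)-u(1-u)=0,\qquad y=\frac{Y}{Y+u}.\tag{6}$$

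For $(X,Y)\in Q$, the quadratic $q$ is positive at $-Y$ and $1$, and negative at $0$ and $a$. Hence there are exactly two inverse branches,

$$g_0:Q\to(0,b)\times(0,1),\qquad g_1:Q\to(1,\infty)^2 .$$

The derivative of $F_a$ acts on $(dx/x,\,dy/y)$ by the matrix

$$M=\begin{pmatrix}1+A'&-B\\-A&1+B\end{pmatrix},\qquad A=\frac{x}{1-x},\quad A'=\frac{x}{b-x},\quad B=\frac{y}{1-y}.\tag{7}$$

On $g_0(Q)$ we have $0<A<A'$ and $B>0$, so $\det M>0$. On $g_1(Q)$ we have $A<A'<-1$ and $B<-1$, so $\det M<0$. In both cases all entries of $M^{-1}$ are positive. Since $(1+A'-A,\,1)M^{-1}=(1,1)$, its column sums are less than $1$.

It follows that each $g_j$ preserves the coordinatewise order and does not increase the distance

$$d\big((x,y),(\tilde x,\tilde y)\big)=|\log(x/\tilde x)|+|\log(y/\tilde y)| .$$

On each compact rectangle in $Q$ it is a strict contraction.

Let $E_{j,N}=g_j^N(E)$, and let $K_{j,N}$ be the closed rectangle with opposite corners $E_{j,N-1}$ and $E_{j,N}$. From $g_0(Q)<E<g_1(Q)$ and monotonicity we get

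$$g_j^N g_{1-j}(Q)\subset K_{j,N},\qquad \operatorname{diam}K_{j,N}\le d(E,E_{j,1})=O(\sqrt a)\qquad(N\ge1).\tag{8}$$

The last estimate, for $a\to0$, holds because (6) reads $2u^2-au-a=0$ at $(X,Y)=E$.

Let $w$ be a sequence that is not eventually constant. By (8), each change of symbol brings us into $K_{0,1}$ or $K_{1,1}$, where the next branch contracts by a fixed factor. The nested sets $g_{w_0}\cdots g_{w_N}(Q)$ therefore shrink to a point $P_w\in Q$, which depends continuously on $w$. If $w$ is periodic, $P_w$ is the only periodic point in $Q$ with itinerary $w$. It is repelling, since the inverse branches contract.

To follow $P_w$ as $a\to0$, put

$$a=t^2,\qquad (1-x,1-y)=t\,(z,z'),\qquad (1-X,1-Y)=t\,(Z,Z').$$

Then (6) becomes

$$2z^2-(Z+Z')z-1+O(t)=0,\qquad z'=\frac{z}{1+t(z-Z')},\tag{9}$$

where $O(t)$ is a polynomial divisible by $t$. The rescaled branches are thus analytic at $t=0$. There they reduce to $z=z'=h_j\big((Z+Z')/2\big)$, where $h_0>0>h_1$ are the inverse branches of Boole's map [13]

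$$T(z)=z-\frac1{2z}.$$

We have $0<h_j'<1$, and $h_jh_{1-j}(\mathbb R)$ is bounded. So the preceding argument gives a unique real number $\zeta_w\ne0$ whose $T$-orbit has the signs $(-1)^{w_k}$.

For $w$ of period $n$, consider the rescaled composition $g_{w_0}\cdots g_{w_{n-1}}$. At $t=0$ it fixes $(\zeta_w,\zeta_w)$, with both eigenvalues in $[0,1)$. By the implicit function theorem, $P_w$ is a convergent power series in $t$. Using (9) and $z(z-T(z))=1/2$, we find

$$P_w:\qquad x=1-\zeta_w\sqrt a+O(a),\qquad y-x=\frac a2+O(a^{3/2}).\tag{10}$$

### D. Saddle points

Call a periodic sequence *admissible* if it contains $1$ and $00$, but not $11$. The following is proved in the Appendix.

**Proposition.** *Every cycle in $H$ has an admissible itinerary. Each admissible $w$ is the itinerary of exactly one periodic point $S_w\in H$, and $S_w$ is a saddle. Along its orbit $C^{-1}\le|r_k|\le C$, where $C$ depends on $w$ but not on $a\in(0,1)$.*

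By uniqueness, $P_w$ and $S_w$ have the same period as $w$. By hyperbolicity, they are analytic algebraic functions of $a\in(0,1)$. If $x_k=0$ on the orbit of $S_w$, then $1/b=\kappa(0)\le C^2$, which fails for $a$ near $1$. Hence this orbit meets the confined singularity for at most finitely many $a$.

The number of cyclic binary words of length $n$ without $11$ is the Lucas number $L_n$, defined by $L_1=1$, $L_2=3$, $L_{n+1}=L_n+L_{n-1}$. We must discard the zero word and, for even $n$, the two alternating words. This completes the count.

**Theorem 1.** *For $0<a<1$ all cycles are real. They consist of the two fixed points, the repelling points $P_w$ with $w$ periodic and nonconstant, and the saddles $S_w$ with $w$ admissible. The number of points whose period divides $n$ is*

$$2^n+L_n-2-(-1)^n .$$

The points of period $n$ form an algebraic family over the $a$-line, in which $(0,1)$ is Zariski dense. So the same count holds for all but finitely many complex $a$, and every Puiseux branch at $a=0$ continues one of our real paths. The limits of these paths are therefore also the limits for complex $a\to0$.

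We now find the limit of $S_w$, for $w$ of period $n$. Put $m_0=0$, $m_{k+1}=m_k+w_k$ and $m=m_n$. Describe the orbit by (3), with $m_k<\theta_k<m_k+1$. The inequality $x_k>1$ is equivalent to $\theta_k+\omega_k>m_k+1$. Hence $\theta_k+\omega_k$ lies in the same interval $(m_{k+1},m_{k+1}+1)$ as $\theta_{k+1}$.

Take a sequence $a\to0$ along which all $\theta_k$ and $\omega_k$ converge. By the Proposition, the limits of the $\omega_k$ lie in $(0,\frac12)$, and $C^{-2}\le\kappa(x_k)\le C^2$. For each $k$, (4) leaves two possibilities for the limit values.

* If $\theta_k+\omega_k\ne m_k+1$, then $x_k$ stays away from $1$ and $\kappa(x_k)\to1$. So $\theta_{k+1}=\theta_k+\omega_k$ and $\omega_{k+1}=\omega_k$.
* If $\theta_k+\omega_k=m_k+1$, both cotangents in (4) tend to the same signed infinity, and again $\theta_{k+1}=\theta_k+\omega_k$. When $w_k=0$, this is the upper end of the interval of $\theta_{k+1}$, and $\omega_{k+1}\ge\omega_k$. When $w_k=1$, it is the lower end, and $\omega_{k+1}\le\omega_k$.

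These are the Kuhn–Tucker conditions of the convex problem

$$\text{minimize }\sum_{k=0}^{n-1}(\theta_{k+1}-\theta_k)^2\quad\text{subject to}\quad m_k\le\theta_k\le m_k+1,\quad \theta_{k+n}=\theta_k+m .\tag{11}$$

So the limit is a minimizer, that is, a taut string through the gates $[m_k,m_k+1]$. By strict convexity in the differences, any two minimizers differ by a constant.

Suppose first that some minimizer touches no end of a gate. It is then a straight line, and $m_k=\lfloor\theta_0+km/n\rfloor$. We call such a $w$ a *rotation sequence*. Up to shift, there is exactly one admissible rotation sequence of period $n$ for each $m$ with $\gcd(m,n)=1$ and $0<m<n/2$, and there are no others.

In this case the limit is also straight, so at most one $x_k$ per period tends to $1$. Periodicity of $r$ gives

$$0=\frac1a\sum_{k=0}^{n-1}\log\kappa(x_k)=\sum_{k=0}^{n-1}\frac1a\int_0^a\frac{d\sigma}{1-x_k-\sigma}.$$

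If one $x_k$ tended to $1$, exactly one term would be unbounded. Hence none does, no $\theta_k$ tends to an integer, and the limit satisfies $\sum1/(1-x_k)=0$. This is the usual Poincaré–Melnikov condition.

At $a=0$ we have $x_{k+1}+1=(1-r)/(1-x_k)$, so the condition says $\sum x_k=-n$. By (3) and the identity $\sum_k\cot\pi(\theta_0+km/n)=n\cot\pi n\theta_0$, it becomes $\tan\pi n\theta_0=\tan(\pi m/n)$. This determines $\theta_0$, because $w$ confines it to an interval between consecutive multiples of $1/n$.

Suppose next that $w$ is not a rotation sequence. Then the minimizer is unique, since the mean of two different ones would touch no end. It touches both an upper and a lower end, since otherwise it could be translated. Consecutive contacts are thus lattice points less than $n$ steps apart, and the string is straight between them. We have proved the following.

**Theorem 2.** *As $a\to0$, the cycles of period $n\ge2$ behave as follows.*

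1. *Every $P_w$ tends to the IDP $(1,1)$, with the expansion (10).*
2. *For each $m$ with $\gcd(m,n)=1$ and $0<m<n/2$, exactly one cycle tends to the component $\omega=m/n$ of the IVPP of period $n$. Its limit is given by (3) with*
$$\theta=\frac m{n^2}+\frac jn,\qquad j=0,\dots,n-1 .$$
3. *Every other cycle has the limit (3), where $(\theta_k)$ is the unique solution of (11) and $\omega_k=\theta_{k+1}-\theta_k$. This limit consists of orbit segments on IVPPs of periods smaller than $n$, joined at $(\infty,0)$.*

For example, the string for $w=1010000$ has $\theta_0=1$, $\theta_3=2$, $\theta_7=3$, with slopes $1/3$ and $1/4$. This cycle of period 7 tends to

$$(\infty,0)\to(-1,3)\to(1,-3)\to(\infty,0)\to(-1,1)\to(0,\infty)\to(1,-1)\to(\infty,0).$$

### E. Multiplicity of the singular locus

Fix $n\ge2$. Let $G^{(n)}$ be the reduced curve in the $(x,y)$ plane obtained as the Zariski closure of the paths of period $n$. Let $\nu_n$ be the number of binary sequences of period $n$, so that $\sum_{d\mid n}\nu_d=2^n$.

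Take the Zariski closure of the paths in $(a,x,y)$ space, and let $\Gamma$ be its smooth compact model, possibly disconnected. Let $\Pi=(x,y)$ be the projection of $\Gamma$ to the plane. The divisor $\Pi_*\Gamma$ has at $E$ the multiplicity

$$\sum_{\Pi(p)=E}\min\{\operatorname{ord}_p(x-1),\ \operatorname{ord}_p(y-1)\}.\tag{12}$$

Only points over $a=0$ and $a=1$ occur in this sum. To see this, let $(x_0,r_0)\to(1,1)$ while $a$ tends to any other value, $\infty$ included. Then (2) gives $(x_1,r_1)\to(0,0)$, and inductively $(x_k,r_k)\to(0,0)$ for all $k\ge1$. This contradicts periodicity.

A point $p$ at which $a$ has ramification index $e$ accounts for $e$ of our real paths. On each of them $|x-1|+|y-1|\asymp|a-a(p)|^{o/e}$, where $o$ is the term of (12) at $p$. So (12) is the sum of the exponents with which the real paths reach $E$ as $a\to0$ or $a\to1$. The saddles do not contribute, because they have $r<0$.

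*The limit $a\to0$.* By (10), each of the $\nu_n$ paths $P_w$ has exponent $1/2$. The substitution $t\mapsto-t$ exchanges $w$ with its complement, and $\zeta_w$ with $-\zeta_w$. The paths thus pair up into $\nu_n/2$ smooth branches

$$y-x=\frac{(1-x)^2}{2\zeta_w^2}+O\big((1-x)^3\big).\tag{13}$$

These branches are distinct, since $\zeta_w$ determines $w$.

*The limit $a\to1$.* Here $b\to0$. We write the orbit equations of $P_w$ as

$$\frac1{y_k}=1+\frac{1-x_k}{y_{k+1}},\qquad x_k=\frac{b\,x_{k+1}}{x_{k+1}+1-y_k}\qquad(w_k=0),$$

$$y_k-1=x_{k+1}\Big(1-\frac b{x_k}\Big),\qquad x_k-1=\frac{y_{k+1}}{y_k}(y_k-1)\qquad(w_k=1).$$

Going backward in time, $\max(x_k,y_k)$ is below $1$ at a symbol $0$, and grows by less than $1$ at a symbol $1$. Likewise $1/y_k$ is below $1$ at a symbol $1$, and grows by less than $1$ at a symbol $0$. Therefore $x_k<n$ and $1/n<y_k<n$. At a symbol $0$ we also have $1/y_k>1+a/n$. It follows that

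$$x_k\asymp b\,x_{k+1}\quad(w_k=0),\qquad x_k-1\asymp y_k-1\asymp x_{k+1}\quad(w_k=1).$$

Hence $P_w\to E$ exactly when $w$ begins with $10^j1$ for some $j\ge1$, and then the exponent is $j$. Each cycle thus contributes its number of zeros. There are $\nu_n/n$ cycles, and complementation shows that they have $n/2$ zeros on average. The total is $\nu_n/2$.

On these paths $(x_0-1)/(y_0-1)=y_1/y_0<n/(n+a)$. So the branches at $a=1$ are not tangent to the diagonal.

The sum (12) therefore equals $\nu_n$. It remains to pass from $\Pi_*\Gamma$ to the reduced curve. Every component of $G^{(n)}$ through $E$ contains a whole path $P_w$, and hence one of the branches (13). That branch differs from all other branches at $a=0$ or $a=1$, so $\Pi$ covers it exactly once. The component therefore has coefficient one in $\Pi_*\Gamma$.

**Theorem 3.** *For every $n\ge2$, the IDP $(1,1)$ is a singular point of $G^{(n)}$ of multiplicity exactly $\nu_n$. The integrable limit contributes the $\nu_n/2$ smooth branches (13), all tangent to $y=x$. The other half of the multiplicity comes from branches at $a=1$, none of which is tangent to $y=x$.*

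### F. The Julia set

By Theorem 1, the Julia set $J_a$ is the closure of the periodic points $P_w$. We take the closure in $\mathbb P^1\times\mathbb P^1$, whose spherical metric is dominated by $d$ on $Q$. Let

$$D=\{(c,c):0\le c\le\infty\}.$$

By (8), the rectangles $K_{j,N}$ cover the points $P_w$. Each contains a periodic one and has diameter $O(\sqrt a)$, uniformly in $N$. At $(x,y)=E_{j,N}$ with $N\ge1$, equations (1) and (8) give

$$\frac{1-x}{1-y}=\frac Yy=1+O(\sqrt a).\tag{14}$$

So all the rectangles lie within spherical distance $O(\sqrt a)$ of $D$.

The sequence $E_{0,N}$ decreases and $E_{1,N}$ increases. Neither converges in $Q$, which contains no fixed point. Hence a coordinate of the first tends to $0$, and a coordinate of the second tends to $\infty$. Their steps are $O(\sqrt a)$, so together they pass within $O(\sqrt a)$ of every point of $D$.

Next, let $\mu_a$ be the law of $P_w$ when $w$ is chosen by fair coin tossing. Periodic sequences equidistribute to coin tossing, $P_w$ is continuous in $w$, and $L_n=o(2^n)$. So $\mu_a$ is the limit, as $n\to\infty$, of the uniform distribution on all points whose period divides $n$.

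For any $w$ that is not eventually constant, (8) shows that each point of the rescaled orbit of $P_w$ stays bounded as $a\to0$. By (9), every limit of this orbit satisfies $z_k=z_k'=h_{w_k}(z_{k+1})$. Thus the rescaled $P_w$ tends to $(\zeta_w,\zeta_w)$.

Finally, fix $c>0$ with $c\ne1$. Put $j=0$ and $U_c=\{xy<c^2\}$ if $c<1$. Put $j=1$ and $U_c=\{xy>c^2\}$ if $c>1$. Let $N$ be the first index with $E_{j,N}\in U_c$. By (8), $P_w$ lies in $U_c$ if $w$ begins with $j^{N+1}$, and only if it begins with $j^N$. Hence

$$2^{-N-1}\le\mu_a(U_c)\le2^{-N}.$$

Let $c_k$ be the value of $\sqrt{xy}$ at $E_{j,k}$. For $k\ge1$, monotonicity gives $|1-x|\ge\text{const}\cdot\sqrt a$ at this point, and (14) gives $1-c_k=(1-x)(1+O(\sqrt a))$. Since $c_{k-1}^2=c_k^2\,\kappa(x)$, we obtain, uniformly in $k$,

$$(c_k-1)(\log c_k-\log c_{k-1})=\frac a2\big(1+O(\sqrt a)\big).$$

Summed over $1\le k\le N$, the left side is a Riemann sum of mesh $O(\sqrt a)$ for $\int_1^c(\sigma-1)\,d\sigma/\sigma=c-1-\log c$. This determines $N$, and we arrive at our last result.

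**Theorem 4.** *As $a\to0^+$, the Hausdorff distance between $J_a$ and the half-line $D$ is $O(\sqrt a)$. The measure $\mu_a$ tends to the point mass at $(1,1)$. Under $\mu_a$, the vector $(1-x,1-y)/\sqrt a$ converges in law to $(\zeta_w,\zeta_w)$, with $w$ chosen by fair coin tossing. For fixed $c>0$, $c\neq1$,*

$$-\log_2\mu_a(U_c)=\frac{2(c-1-\log c)}{a}+O(a^{-1/2}).$$

## III. Remarks

1. Theorems 1–3 give the following numbers of points of period $n$, sorted by their limits.

   | $n$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
   |---|---|---|---|---|---|---|---|
   | IDP $(1,1)$, also the multiplicity | 2 | 6 | 12 | 30 | 54 | 126 | 240 |
   | IVPP of period $n$ | 0 | 3 | 4 | 10 | 6 | 21 | 16 |
   | IVPPs of smaller periods | 0 | 0 | 0 | 0 | 6 | 7 | 24 |

   The first three columns agree with [1]. The last row starts at period 6, beyond the range computed there.

2. The $x$ coordinates in Theorem 2(2) are the roots of $\operatorname{Im}[(1+is)(x+is)^n]/s$, with $s=\tan(\pi m/n)$. For $n=3,4$ this polynomial is $x^3+3x^2-9x-3$ and $x^4+4x^3-6x^2-4x+1$. These are the factors found by computer algebra in [1].

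3. Our results prove the prediction of [1], but change its interpretation. The multiplicity equals the number of points arriving at $E$, yet these points occupy only half as many branches. For $n=2$ the curve in [1] has the tangent cone $(v-u)(v-2u)$, where $u=1-x$ and $v=1-y$. Both points arrive along the branch tangent to $v=u$, and the other branch belongs to $a=1$.

4. The statement in [4] that the Julia set approaches $E$ holds for each repelling cycle and for $\mu_a$. It fails for the set $J_a$, because repelling cycles with periods of order $1/a$ keep points at a finite distance from $E$. The points called stable in [4] are saddles for $0<a<1$.

5. The generic count and Theorems 2 and 3 apply to complex parameters. The stability types and Theorem 4 are proved only for real $0<a<1$. We have not treated the higher-dimensional Lotka–Volterra maps of [3, 4].

## Appendix: Proof of the Proposition

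Put $\rho=-r>0$, $H_0=H\cap\{x<b\}$ and $H_1=H\cap\{x>1\}$. The map is

$$X+1=\frac{b+\rho}{b-x},\qquad \rho'=\rho\,\kappa(x).$$

Its Jacobian $[b(1-x)+\rho(b-x)]/(b-x)^3$ is positive on $H_0\cup H_1$. For $R<0$ and $X\ne-1$, the quadratic in (6) satisfies $q(0)>0>q(a)$. It therefore has exactly one root outside $[0,a]$, and this root is real. Thus $F_a$ maps $H_0$ diffeomorphically onto $H\cap\{x>-1\}$, and $H_1$ diffeomorphically onto $H\cap\{x<-1\}$. In particular $11$ cannot occur.

If $w_k=1$, then $x_{k+1}<-1$ and

$$y_{k+1}=\frac{\rho_k(x_k-1)}{\rho_k+x_k},\qquad x_{k+2}=\frac{|x_{k+1}|}{|x_{k+1}|+b}\,(y_{k+1}-1).\tag{A1}$$

So the block $101$ forces $x_{k+2}<x_k-2$, and the itinerary of a cycle cannot alternate. It is therefore admissible.

### 1. Bounds

Consider a sequence of orbit segments in $H_0\cup H_1$ with a common itinerary. The parameter may vary in $(0,1)$. We need three facts.

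**(a)** *If $\rho_k\to0$ and $\limsup x_k<0$, the same holds at $k+1$.* Indeed, for $x<-\rho$ we have $\kappa(x)<1+1/|x|$ and $-X>(|x|-\rho)/(1+|x|)$.

**(b)** *If $x_k,\rho_k\to+\infty$, the same holds at $k+2$.* This follows from (A1) and $\rho_{k+2}>\rho_{k+1}>\rho_k(1-1/x_k)$.

**(c)** *If $w_k=1$, $\rho_k\to\infty$ and $x_k$ is bounded, then $w_{k-2}=1$ and $\rho_{k-2}\to\infty$.* Here $w_{k-1}=0$, and

$$\rho_k=(1-x_{k-1})\Big(x_k-\frac{x_{k-1}}{b-x_{k-1}}\Big)<(1-x_{k-1})(x_k+1).$$

Thus $x_{k-1}\to-\infty$. This gives $w_{k-2}=1$ and $\rho_{k-2}>\rho_{k-1}=\rho_k/\kappa(x_{k-1})\to\infty$.

Now let $w$ be admissible. We claim that there are $N$ and $C$, independent of $a$, such that

$$C^{-1}\le\rho_k\le C\quad\text{whenever the orbit follows $w$ at the times }k-N,\dots,k+N.\tag{A2}$$

If not, use the periodicity of $w$ to fix $k$, and take counterexamples with $N,C\to\infty$. Along a subsequence every coordinate converges in $[-\infty,\infty]$, and $\rho_k$ tends to $0$ or $\infty$. Recall that $\rho$ increases along zeros.

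If $\rho_k\to0$, move back to an index $i$ with $w_{i-1}=1$ and $\rho_i\to0$. Then $x_i<-1$, and (a) makes all later symbols $0$. This is a contradiction.

If $\rho_k\to\infty$, move forward to an index $i$ with $w_i=1$ and $\rho_i\to\infty$. If $x_i\to\infty$ at some index with these two properties, then (b) makes $w$ alternate in the future. Otherwise (c) makes it alternate in the past. Both contradict the periodic occurrence of $00$. This proves (A2).

For fixed $a$, the bounds on $\rho_k$ and $\rho_{k+1}$ keep $x_k$ away from $[b,1]$, and hence keep $x_{k+1}$ bounded. Apart from a fixed number of points at their ends, segments that follow $w$ thus stay in one compact subset of $H_0\cup H_1$.

### 2. An orbit with a given itinerary

Call an open path in $H$ *long* if $\rho\to0$ and $\limsup x<0$ at its start, and $x,\rho\to+\infty$ at its end.

The part of a long path before it first meets $x=b$ lies in $H_0$. Its image is long, by (a) and because $X,\rho'\to+\infty$ as $x\uparrow b$.

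The part after it last meets $x=1$ lies in $H_1$. Its image lies in $x<-1$ and starts with $\rho\to0$. Its second image is long, by (a) and (b).

Every finite concatenation of the blocks $0$ and $10$ is therefore realized. By compactness, each admissible $w$ is the itinerary of a two-sided orbit in a compact subset of $H_0\cup H_1$.

### 3. Invariant cones

Put $s=\sqrt\rho$, and use the coordinates $\tau=x/s$ and $\lambda=\log s$ on $H$. Let $W=(b-x)\sqrt{\kappa(x)}$, so that $W^2=(1-x)(b-x)$. Then $\tau'=(\tau+s)/W$ and $\lambda'=\lambda+\frac12\log\kappa(x)$, and

$$\frac{\partial(\tau',\lambda')}{\partial(\tau,\lambda)}=
\begin{pmatrix}
\dfrac1{2W}\Big(\dfrac{1+\rho}{1-x}+\dfrac{b+\rho}{b-x}\Big)&
\dfrac s{2W}\Big(\dfrac{1+\tau^2}{1-x}+\dfrac{b+\tau^2}{b-x}\Big)\\[3mm]
\dfrac{as}{2W^2}&1+\dfrac{ax}{2W^2}
\end{pmatrix}.\tag{A3}$$

All entries are positive on $H_0\cup H_1$. For the last entry, note that $W^2>|x|$ when $x<0$. The determinant is positive, as seen above.

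Call a vector or an arc *rising* if $d\tau\,d\lambda\ge0$, and *falling* if $d\tau\,d\lambda\le0$. By (A3), the map sends nonzero rising vectors to strictly rising ones. Its inverse sends nonzero falling vectors to strictly falling ones.

Since $x=s\tau$, the function $\max(x,0)$ is monotone on a rising arc, and $\min(x,0)$ is monotone on a falling arc. So a rising arc with both ends in $H_j$ lies in $H_j$. A falling arc with both ends in $F_a(H_j)$ lies in $F_a(H_j)$.

For a tangent vector $v$, put $\xi=dx/x$, $\eta=dy/y$ and

$$\Lambda(v)=\operatorname{sgn}(x)\,(|\xi|-|\eta|)=2\operatorname{sgn}(d\tau\,d\lambda)\min\{|d\lambda|,\,|d\tau/\tau|\}.$$

In the notation (7), we have $d\log\kappa=(A'-A)\xi$, and $A'-A=ax/W^2$ has the sign of $x$. Inspection of the signs gives, for $xX\ne0$,

$$\operatorname{sgn}(X)\,(|1+A'|-|A|)=1+A'-A,\qquad |B|+|1+B|=1\qquad(x>0),$$

$$|1+A'|+|A|=1+A'-A,\qquad \operatorname{sgn}(X)\,(|B|-|1+B|)=1\qquad(x<0).$$

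In both cases the triangle inequality, applied to the two rows of (7), yields

$$\Lambda(DF_a\,v)\ge\Lambda(v)+|d\log\kappa(x)|.\tag{A4}$$

By continuity, $\Lambda$ and (A4) extend to $xX=0$ when both $v$ and its image have $d\tau\ne0$.

### 4. Periodicity, uniqueness and multipliers

Take two two-sided orbits $p_k,\tilde p_k$ with the same admissible itinerary $w$. Join $p_0$ to $\tilde p_0$ by a straight segment in $(\tau,\lambda)$. If it is rising, iterate it forward, and otherwise iterate it backward. By the previous subsection, all the resulting arcs are defined and monotone, and they join $p_k$ to $\tilde p_k$.

Let $\ell_k$ be the integral of $\Lambda$ along the $k$th arc. After the first step we have

$$|\ell_k|\le|\log\rho_k-\log\tilde\rho_k|\le2\log C,\qquad \ell_{k+1}-\ell_k\ge|\log\kappa(x_k)-\log\kappa(\tilde x_k)|.$$

The sequence $\ell_k$ is thus bounded and monotone. Hence

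$$\kappa(x_k)/\kappa(\tilde x_k)\to1\qquad\text{as }k\to+\infty\ \text{ or as }\ k\to-\infty .\tag{A5}$$

The function $\kappa$ is injective, and the sequence $(x_k)$ determines $(\rho_k)$. So two periodic orbits with the same itinerary coincide.

For existence, let $n$ be the period of $w$. Apply (A5) to the orbit found in subsection 2 and to its shift by $n$. Any accumulation point of $p_{in}$, with $i$ tending to infinity in the direction given by (A5), has itinerary $w$ and satisfies $x_{k+n}=x_k$ for all $k$. This point is $S_w$, and (A2) is the asserted bound.

Finally, the derivative of $F_a^n$ at each point of the cycle is a positive matrix with positive determinant. Its eigenvalues satisfy $\chi_1>\chi_2>0$. The eigenvector $v_1$ is strictly rising and $v_2$ is strictly falling, so $\Lambda(v_1)>0>\Lambda(v_2)$. Summing (A4) around the cycle gives

$$(\chi_i-1)\,\Lambda(v_i)\ge\sum_{k=0}^{n-1}|d\log\kappa(x_k)|>0 .$$

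The last inequality is strict because $dx_0=dx_1=0$ would force $v_i=0$. Hence $\chi_1>1>\chi_2>0$, and $S_w$ is a saddle. ∎
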